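# A characterisation of well-posedness for semilinear heat equations with non-Lipschitz source terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniqueness and continuous dependence for $u_t-\Delta u=f(u)$, and show that away from the zeros of $f$ the regularity required is exactly half a derivative. Let $f:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing, and Lipschitz near the origin and near its zeros. We prove that the Cauchy–Dirichlet problem with continuous data is well posed, with Lipschitz dependence, if and only if $D(s)=\int_0^s(s-a)^{-1/2}\,\mathrm df(a)$ is locally bounded. For initial data in $L^q$ the role of $f'$ is taken by $\Lambda=D^2/f$. Under a polynomial Hölder bound of arbitrary degree, the critical exponent for well-posedness is $\frac d2\limsup_{s\to\infty}\log\Lambda(s)/\log s$. Uniqueness in $L^q$ can fail even for smooth $f$ of at most linear growth.

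Without any sign or monotonicity assumption, bounded solutions on $\mathbb R^d$ are unique if $f$ is Lipschitz near its zeros and locally $C^\beta$ with $\beta>1/2$. This is false for $\beta=1/2$.

## 1. Introduction

We consider uniqueness and continuous dependence on the data for
$$u_t-\Delta u=f(u),\qquad u(0)=u_0.\tag{1.1}$$
Unless stated otherwise, the equation is posed with zero Dirichlet conditions on a smooth bounded domain $\Omega\subset\mathbb R^d$ with $0\in\Omega$.

Laister, Robinson, Sierżęga & Vidal-López [13] determined the continuous non-decreasing $f$ for which (1.1) has a local solution for every non-negative $u_0\in L^q(\Omega)$. Their paper ends by asking for a corresponding characterisation of uniqueness, perhaps through conditions that generalise
$$|f(a)-f(b)|\le C|a-b|(1+|a|^{p-1}+|b|^{p-1}).\tag{1.2}$$
We show that the quantity governing this problem is the derivative of $f$ of order one half.

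Under (1.2), well-posedness in $L^q$ for $q>d(p-1)/2$, and for $q=d(p-1)/2>1$, is due to Weissler [20] and Brezis & Cazenave [1]. The sharper theories of Laister & Sierżęga [14] in $L^1$ and of Fujishima, Hisa & Laister [6] in Orlicz spaces also rest on the Lipschitz modulus of $f$. Non-Lipschitz behaviour at a *zero* of $f$ was studied by Fujita & Watanabe [7] and by Laister, Robinson & Sierżęga [12]: the trivial solution is unique precisely when it is unique for $\dot u=f(u)$.

Where $f\ne0$ the ordinary differential equation has unique solutions for every continuous $f$, so it offers no guidance. Equation (1.1) can lose uniqueness when $f$ has a jump [4, 5, 8] or is singular [21]. To our knowledge, the earlier uniqueness theorems for arbitrary data all require a Lipschitz or Osgood condition, at least one-sided, at every value of $u$.

In Sections 3 and 4 we assume that

**(F)** $f:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, and is Lipschitz on $[0,s_0]$ for some $s_0>0$ with $f(s_0)>0$.

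The last requirement sets aside the phenomenon studied in [7, 12]. We define
$$D(s)=\int_0^s\frac{\mathrm df(a)}{\sqrt{s-a}},\qquad J(s)=\int_0^sD(a)\,\mathrm da=\int_0^s\frac{f(a)-f(0)}{\sqrt{s-a}}\,\mathrm da,\qquad\Lambda(s)=\frac{D(s)^2}{f(s)},$$
with $\Lambda=0$ where $f=0$.

Our first main result (Theorem 3.4) is that solutions depend in a locally Lipschitz way on their continuous initial and boundary values if and only if
$$D\ \text{is locally bounded}.$$
Uniqueness alone persists slightly further. It is governed by an integral test on the increments of $J$ (Theorem 3.5). In particular it fails for $f(s)=2-\sqrt{(1-s)_+}$.

Our second main result concerns singular data. Suppose that $f$ satisfies (1.2) for *some* $p$, however large, or just a Hölder version of that bound. Then (1.1) is well posed in $L^q$ for $q>q^\star$ and is not for $q<q^\star$, where
$$q^\star=\frac d2\limsup_{s\to\infty}\frac{\log\Lambda(s)}{\log s}$$
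(Corollary 4.4). In general $q^\star$ differs both from the existence exponent of [13] and from the exponent given by (1.2). We also construct a smooth $f$ with $1\le f(s)\le1+s$ for which uniqueness fails in every $L^q$ with $q<\infty$ (Theorem 4.5). Both solutions are bounded for $t>0$, in contrast with the example of Ni & Sacks [16].

Our third main result (Theorem 5.1) allows $f$ to be non-monotone, and both $f$ and $u_0$ to change sign. Away from the zeros of $f$ and the boundary value, Hölder continuity of order $\beta$ guarantees uniqueness of bounded solutions if and only if $\beta>1/2$.

The exponent $1/2$ has a geometric origin. If $u_t-\Delta u$ stays away from zero then $u$ cannot be flat. It lingers longest near a value $b$ when it has a stationary ridge, $u\approx b-x_1^2$, and integrating $f'(u)$ across such a ridge produces $D(b)$. The difficulty is to show that no solution does much worse. Uniform sublevel set estimates are false for the Laplacian [2] and for the heat operator [9]. We prove a substitute that loses only an arbitrarily small power of the size of $u$.

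Section 2 contains this estimate. Bounded data are treated in Section 3 and $L^q$ data in Section 4. Section 5 deals with non-monotone $f$ and the whole space, and Section 6 records what remains open.

## 2. Level sets of solutions of the semilinear heat equation

Write $H=\partial_t-\Delta$. Hölder norms in space-time refer to the distance $|x-y|+|t-s|^{1/2}$. A *cube of size $r$* is a set
$$Q=(x_0+[-r/2,r/2]^d)\times[t_0-r^2,t_0],$$
and $\lambda Q$ is the cube of size $\lambda r$ with the same $(x_0,t_0)$. For an integer $L\ge2$, $Q$ splits into $L^{d+2}$ *children* of size $r/L$. If $Q'\subset Q$ then $3Q'\subset3Q$. If moreover $Q'$ has at most half the size of $Q$, then $3Q'\subset2Q$.

Fix $\alpha\in(0,1)$ and $\alpha'\in[\alpha/2,\alpha)$.

**Definition 2.1.** Given $u$, $\kappa>0$ and $K\ge1$, a cube $Q$ of size $r$ is *good* if one of the following holds.

(a) $\partial_i^2u\le-\kappa/K$ on $Q$ for some $i$.

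(b) One of the functions $\psi=u_t$, $\psi=r^{-1}\partial_iu$ satisfies $m\le|\psi|\le Km$ on $Q$ for some $m\ge\kappa/K$. Moreover, $\psi$ has $C^{\alpha'}$ seminorm at most $Km$ on each segment that crosses $Q$ in the corresponding coordinate direction, parametrised by $[0,1]$.

The next lemma says that the region where $f(u)\approx\kappa$ is covered by few good cubes. Counting cubes by the drops in oscillation along their ancestry is in the spirit of work on critical and nodal sets [3, 15].

**Lemma 2.2.** *For every $\delta\in(0,1)$ there is $K=K(d,\alpha,\alpha',\delta)$ with the following property. Let $Q_0$ be a cube of size $R$, and let $u$ be a classical solution of $Hu=f(u)$ on $3Q_0$ with $|u|\le M$. Suppose that $\kappa>0$ and*
$$|f(a)-f(b)|\le\big(R^{-2}|a-b|\big)^\alpha\big(\kappa+|f(a)|+|f(b)|\big)^{1-\alpha},\qquad |a|,|b|\le M.\tag{2.1}$$
*Put $E=\{\kappa\le f(u)\le2\kappa\}$ and $A=1+M/(\kappa R^2)$. Then for each cube $Q\subset Q_0$ of size $r$, the set $E\cap Q$ is covered by finitely many non-overlapping good cubes in $Q$ whose sizes $r_i$ satisfy*
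$$\sum_ir_i^{d+1}\le KA^\delta r^{d+1}.$$

*Proof. Step 1: regularity.* Let $Q\subset Q_0$ have size $r$ and contain a point $z_0\in E$. Set
$$\omega(Q)=\kappa r^2+\operatorname{osc}_{3Q}u.$$
Rescale $Q$ parabolically to size one and put $U=(u-u(z_0))/\omega(Q)$. Then $|U|\le1$ on $3Q$ and $HU=g:=r^2f(u)/\omega(Q)$, with $0<g(z_0)\le2$. By (2.1),
$$|g(z)-g(z')|\le(r/R)^{2\alpha}|U(z)-U(z')|^\alpha(1+|g(z)|+|g(z')|)^{1-\alpha}.$$
Taking $z'=z_0$ gives $|g|\le C$.

We apply interior estimates [11] on successively smaller cubes containing $\frac52Q$. The $L^p$ estimates show that $U$ is Lipschitz in the parabolic distance. Hence $\|g-g(z_0)\|_{C^\alpha}\le C(r/R)^{2\alpha}$, and the Schauder estimates give $\|U\|_{C^{2+\alpha}}\le C$.

In particular $U$ is Lipschitz in $t$. So the difference $g(x,t)-g(x,t-\tau)$ is $O(\tau^\alpha)$ in $L^\infty$ and $O(1)$ in $C^\alpha$. By interpolation it is $O(\tau^{\alpha'})$ in $C^{\alpha-\alpha'}$. The Schauder estimate for the corresponding difference of $U$ yields
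$$|U_t(x,t)-U_t(x,t-\tau)|\le C\tau^{\alpha'}.$$

Finally, let $v$ be the heat potential of $g-g(z_0)$ multiplied by a cut-off equal to one on $\frac52Q$. Put $h=U-v$. Then $Hh$ is constant on $\frac52Q$, so
$$\|v\|_{C^{2+\alpha}(2Q)}\le C(r/R)^{2\alpha},\qquad\|h\|_{C^k(2Q)}\le C_k\quad\text{for all }k.\tag{2.2}$$

*Step 2: one subdivision.* Put $\sigma=\alpha\delta/6$. We choose a large integer $L$, set $\varepsilon=L^{-1/\sigma}$, and then choose a small $\eta\le1/2$. Suppose that $r\le\eta R$. Let $\Psi$ consist of the functions $\pm\partial_iU$, $\pm U_t$ and $-\partial_i^2U$. Call a child $Q'$ of $Q$ *exceptional* if some $\psi\in\Psi$ takes both a value below $\varepsilon$ and a value above $3\varepsilon$ on $3Q'$. We claim that at most $L^{d+1+2\sigma}$ children are exceptional.

Cover the rescaled $Q$ by $CL^{\sigma(d+1)}$ Euclidean balls $B$ of radius $L^{-\sigma}$ centred in $Q$. By (2.2), for $L$ large and $\eta$ small, each $\psi$ is within $\varepsilon$ of a polynomial $P$ on $2B\cap2Q$. Here $P$ is a Taylor polynomial of the corresponding derivative of $h$, of degree depending only on $\sigma$.

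If $Q'$ meets $B$ and is exceptional because of $\psi$, then $P-2\varepsilon$ changes sign on $3Q'$. So $Q'$ lies within distance $C/L$ of the zero set of this polynomial. We now use Wongkew's theorem [22]: in a ball of radius $a$ in $\mathbb R^{d+1}$, the points within distance $\rho\le a$ of the zero set of a non-zero polynomial have volume at most $C\rho a^d$, where $C$ depends only on $d$ and the degree. The exceptional children therefore have total volume at most $CL^{\sigma-1}$. This proves the claim for large $L$.

Now let $Q'$ be a non-exceptional child that meets $E$. If some $\psi\in\Psi$ is at least $\varepsilon$ throughout $3Q'$, then $Q'$ is good, with $K$ depending on $L$. This follows from Step 1 and $\omega(Q)\ge\kappa r^2$.

Otherwise every $\psi\in\Psi$ is at most $3\varepsilon$ on $3Q'$. Then $\operatorname{osc}_{3Q'}U\le C\varepsilon/L$. Also, at a point of $E\cap Q'$ we have $\kappa r^2/\omega(Q)\le HU\le3(d+1)\varepsilon$. Thus for large $L$
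$$\omega(Q')\le L^{-1/\sigma}\omega(Q).\tag{2.3}$$
We call such a child *flat*. Every child meeting $E$ is therefore good, exceptional or flat, and in all cases $\omega(Q')\le\omega(Q)$.

*Step 3: the first and last generations.* We may assume that $Q_0$ meets $E$. Apply Step 1 to $Q_0$, noting that $\omega(Q_0)\le2\kappa AR^2$. On a subcube of size $r$, the functions $u_t$ and $\partial_i^2u$ oscillate by at most $C\kappa A(r/R)^\alpha$. The seminorm of $u_t$ in Definition 2.1 obeys the same bound. At a point of $E$, either $u_t\ge\kappa/2$ or $\partial_i^2u\le-\kappa/2d$ for some $i$. Hence
$$\text{every cube in }Q_0\text{ of size at most }cA^{-1/\alpha}R\text{ that meets }E\text{ is good.}\tag{2.4}$$

After a bounded subdivision we may assume that the cube $Q$ in the statement has $r\le\eta R$. On $3Q$ we then have $|u_t|+|\nabla^2u|\le C_1\kappa A$ and $\operatorname{osc}\nabla u\le C_1\kappa Ar$. If $|\partial_iu|\ge2C_1\kappa Ar$ somewhere on $3Q$, then $Q$ itself is good. So we may also assume that $\omega(Q)\le C\kappa Ar^2$.

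*Step 4: counting.* Subdivide $Q$ repeatedly, discarding cubes that miss $E$ and stopping at good ones. A cube of generation $n$ that must still be subdivided is reached by $n$ steps, each exceptional or flat. If $k$ of them are flat, then (2.3) gives
$$\kappa r^2L^{-2n}\le CL^{-k/\sigma}\kappa Ar^2,\qquad\text{so}\qquad L^k\le(CAL^{2n})^\sigma.$$
There are $2^n$ patterns of steps. An exceptional step offers at most $L^{d+1+2\sigma}$ choices, and a flat step at most $L$ times as many. If $L^\sigma\ge2$, the number of these cubes is thus at most $CA^\sigma L^{n(d+1+5\sigma)}$. By (2.4) there are none unless $L^n\le CA^{1/\alpha}$. Summing over their children,
$$\sum_ir_i^{d+1}\le Cr^{d+1}A^\sigma\sum_{L^n\le CA^{1/\alpha}}L^{5\sigma n}\le CA^\delta r^{d+1}.\qquad\square$$

For a Borel function $g\ge0$ on $\mathbb R$, put
$$\|g\|_*=\sup_b\int_{-\infty}^b\frac{g(a)}{\sqrt{b-a}}\,\mathrm da.$$

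**Corollary 2.3.** *In the setting of Lemma 2.2,*
$$\int_{E\cap Q}g(u)\le CA^\delta\kappa^{-1/2}\|g\|_*\,r^{d+1}.$$

*Proof.* It suffices to bound the integral over a good cube of size $\rho$ by $C\kappa^{-1/2}\|g\|_*\rho^{d+1}$.

In case (a), let $b$ be the maximum of $u$ on a segment in the direction $x_i$. On that segment $|\partial_iu|^2\ge2(\kappa/K)(b-u)$. Changing variables on either side of the maximum gives $\int g(u)\,\mathrm dx_i\le C\kappa^{-1/2}\|g\|_*$.

In case (b), $u$ is monotone on each segment, with range an interval $I$ of length at most $Km\rho^2$. Now $\int_Ig\le|I|^{1/2}\|g\|_*$. So the integral along the segment is at most $Cm^{-1/2}\|g\|_*$ in a space direction, and at most $C\rho m^{-1/2}\|g\|_*$ in the time direction. In each case we finish by integrating in the other variables. $\square$

## 3. Bounded data

In this section and the next we assume (F). We put $f(s)=f(0)$ and $D(s)=J(s)=0$ for $s<0$, and fix $s_1\in(0,s_0)$ with $f(s_1)>0$.

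Let $S(t)$ be the Dirichlet heat semigroup, $K_\Omega$ its kernel, $G_t$ the Gaussian kernel, and $d_\Omega$ the distance to $\partial\Omega$. We use two known bounds. For $t\le1$ (see [11, 24]),
$$K_\Omega(x,y;t)\le C\min\big(1,d_\Omega(y)/\sqrt t\big)\,t^{-d/2}\mathrm e^{-c|x-y|^2/t}.\tag{3.1}$$
For $x,y$ in a fixed compact subset of $\Omega$, with $|x-y|$ and $t$ small (see [18]),
$$K_\Omega(x,y;t)\ge\tfrac12G_t(x-y).\tag{3.2}$$

Solutions of (1.1) are understood in the integral sense,
$$u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,\mathrm ds.$$
Since $f$ is monotone, iterating the right-hand side produces a solution between any ordered pair of sub- and supersolutions [17]. When $f$ is locally Hölder continuous, bounded solutions are classical for $t>0$.

### 3.1. An estimate for the difference of two solutions

For $a<b$ we have $f(b)-f(a)\le\sqrt{b-a}\,D(b)$. Hence
$$f(b)-f(a)\le\sqrt{\Lambda(b)f(b)(b-a)},\qquad\sqrt{f(b)}-\sqrt{f(a)}\le\sqrt{\Lambda(b)(b-a)}.\tag{3.3}$$
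If $f$ has Lipschitz constant $\ell$ on $[0,s]$ then $\Lambda(s)\le4\ell$, because $D(s)\le\ell\int_0^{f(s)/\ell}h^{-1/2}\,\mathrm dh$. In particular $\Lambda$ is bounded on $[0,s_0]$.

Given $\gamma>0$, consider the condition that for some $\theta\in(0,1)$
$$\Lambda(s)\le Cs^\gamma\left(\frac{f(s)}{s^{1+\gamma}}\right)^\theta,\qquad s\ge s_0.\tag{3.4}$$
It holds if $\Lambda(s)\le C(1+s)^{\gamma'}$ for some $\gamma'<\gamma$. It also holds if $\Lambda(s)\le C(1+s)^\gamma$ and $f(s)\ge cs^{1+\gamma}$ for large $s$.

By (3.3) with $a=0$, condition (3.4) implies that $f(s)\le C(1+s)^{1+\gamma}$. It follows that $\Lambda(s)\le C(1+s)^\gamma$ and that $\theta$ may be decreased. We take $\theta\le\gamma/(1+\gamma)$.

Put $\Phi_m(a)=f(a+m)-f(a-m)$. Then $|f(u)-f(v)|\le\Phi_m(u)$ wherever $|u-v|\le m$, and
$$\int_{-\infty}^b\frac{\Phi_m(a)}{\sqrt{b-a}}\,\mathrm da=J(b+m)-J(b-m).\tag{3.5}$$

**Lemma 3.1.** *Assume (3.4). Let $Q$ have size $R$, and let $Hu=f(u)$ and $|u|\le M$ on $3Q$. If $M\ge1$, $X:=R^2M^\gamma\le1$ and $0\le m\le M$, then*
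$$\int_Q\Phi_m(u)\le CmX^{1/4}R^d.$$

*Proof.* Choose $\lambda=CM^\gamma$ with $\Lambda\le\lambda$ on $[0,2M]$. After a bounded subdivision we have $\lambda R^2\le1$, so (3.3) gives (2.1) with $\alpha=1/2$.

If $f(a)\le\lambda m$ then $\Phi_m(a)\le f(a+m)\le4\lambda m$, by (3.3). If $a\le s_1$ then $\Phi_m(a)\le C\lambda m$. This follows from the Lipschitz bound when $m\le s_0-s_1$, and from the growth bound on $f$ otherwise. These values of $u$ contribute at most $CmXR^d$.

The other values lie in the intervals $I_\kappa=\{a\in[0,M]:\kappa\le f(a)\le2\kappa\}$, where $\kappa=2^jf(s_1)$, $j\ge0$, and $\lambda m\le2\kappa\le CM^{1+\gamma}$. Put $y=\kappa/M^{1+\gamma}$. For $s\le\max I_\kappa+m$, (3.3) gives $f(s)\le8\kappa$. Therefore
$$\Lambda(s)\le CM^{\gamma-\theta(1+\gamma)}\kappa^\theta=CM^\gamma y^\theta.$$
This is valid for $s\le s_0$ too, since the right-hand side is bounded below. By (3.5),
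$$\|\Phi_m\chi_{I_\kappa}\|_*\le Cm(\kappa M^\gamma y^\theta)^{1/2}.$$
Apply Corollary 2.3 with $\delta=\theta/4$, noting that $A\le C/(Xy)$. The set $\{u\in I_\kappa\}$ contributes at most $CmX^{1/2-\theta/4}y^{\theta/4}R^d$. The sum over the dyadic values $y\le C$ converges. $\square$

Let $u,v$ solve $Hu=f(u)$ in $\Omega\times(0,T]$, where $T\le1$, and be bounded away from $t=0$. For $\tau\le T$ and $\xi\in\mathbb R^d$ define
$$U_\tau(\xi)=\sup_{(\Omega\cap B_{2\sqrt\tau}(\xi))\times[\tau/4,\tau]}(1+|u|+|v|),\qquad W_\tau(\xi)=\sup_{(\Omega\cap B_{\sqrt\tau}(\xi))\times[\tau/2,\tau]}|u-v|,$$
with $\sup\emptyset=0$. Put $\Gamma_t(x)=t^{-d/2}(1+|x|/\sqrt t)^{-d-1}$.

**Lemma 3.2.** *Assume (3.4). If $\tau\|U_\tau\|_\infty^\gamma\le1$, then for $\tau/2\le t\le T$*
$$\int_{\tau/2}^{\min(\tau,t)}S(t-s)|f(u)-f(v)|\,\mathrm ds\le C\,\Gamma_t*\big[(\tau U_\tau^\gamma)^{1/4}W_\tau\big].$$

*Proof.* Fix $\xi$ and put $M=U_\tau(\xi)$, $m=W_\tau(\xi)$. Let $P$ be the set in the definition of $W_\tau(\xi)$, and let $Q$ be any cube of size $r\le\sqrt\tau$.

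For $n\ge0$, consider the part of $P\cap Q$ where $2^{-n-1}<\min(1,d_\Omega/r)\le2^{-n}$. It is covered by $C2^{n(d+1)}$ cubes $Q'$ of size $c2^{-n}r$, with each $3Q'$ inside the set defining $U_\tau(\xi)$. Applying Lemma 3.1 and summing the resulting series $\sum2^{-n/2}$, we get
$$\int_{P\cap Q}\min(1,d_\Omega/r)\,\Phi_m(u)\le Cm(r^2M^\gamma)^{1/4}r^d.\tag{3.6}$$

Split $P\cap\{s<t\}$ into the part where $t-s\ge\tau$ and the slabs $r^2/4\le t-s\le r^2$, with $r=2^{-j}\sqrt\tau$ and $j\ge0$. On the first part $t-s\ge t/2$, and we use (3.1) and (3.6) with $r=\sqrt\tau$. The slabs occur only if $t\le2\tau$. We tile each by cubes of size $r$, use (3.1) and (3.6), and sum over the cubes and then over $j$. The result is
$$\int_{P\cap\{s<t\}}K_\Omega(x,y;t-s)|f(u)-f(v)|\,\mathrm dy\,\mathrm ds\le Cm(\tau M^\gamma)^{1/4}\tau^{d/2}\Gamma_t(x-\xi).$$
Integrate in $\xi$ and divide by $\tau^{d/2}$. $\square$

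### 3.2. A characterisation of well-posedness

Our lower bounds come from one-dimensional steady states. For $b\ge s_0$, let $\varphi_b$ be an even solution of
$$\varphi''=-f(\varphi),\qquad\varphi(0)=b,\quad\varphi'(0)=0.$$
It is concave, decreases to $-\infty$ on $(0,\infty)$, and satisfies $b-f(b)x^2/2\le\varphi_b(x)\le b$.

**Lemma 3.3.** *For $\rho,\varepsilon>0$,*
$$\int_0^\rho[f(\varphi_b)-f(\varphi_b-\varepsilon)]\,\mathrm dx\ge\frac{J(b)-J(b-\varepsilon)}{\sqrt{2f(b)}}-\frac\varepsilon\rho.$$

*Proof.* We have $(\varphi_b')^2=2\int_{\varphi_b}^bf\le2f(b)(b-\varphi_b)$. So the integral over $(0,\infty)$ is at least the first term on the right. For $x\ge\rho$ we have $|\varphi_b'(x)|\ge\rho f(a_0)$, where $a_0=\varphi_b(\rho)$. Since $\int_{-\infty}^{a_0}[f(a)-f(a-\varepsilon)]\,\mathrm da\le\varepsilon f(a_0)$, the integral over $(\rho,\infty)$ is at most $\varepsilon/\rho$. $\square$

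In the next theorem only, arbitrary continuous values are allowed on the parabolic boundary $\partial_p$ of $\Omega\times(0,T]$. A solution is then a function in $C(\overline\Omega\times[0,T])$ that satisfies $Hu=f(u)$ in distributions. By Schauder's fixed point theorem, one exists for small $T$.

**Theorem 3.4.** *Assume (F). The following are equivalent.*

*(i) For every $M$ there is $C$ such that any two solutions on $\overline\Omega\times[0,T]$, $T\le1$, that are bounded by $M$ satisfy*
$$\sup|u-v|\le C\sup_{\partial_p}|u-v|.$$

*(ii) The function $D(s)=\int_0^s(s-a)^{-1/2}\,\mathrm df(a)$ is locally bounded.*

*Proof.* Assume (ii). We may take $f$ to be constant beyond $\max(M,s_0)$. Then $\Lambda$ is bounded and (3.4) holds with $\gamma=1$. The difference $u-v$ is the caloric function with the same values on $\partial_p$, plus a Duhamel integral. For small $T$, summing Lemma 3.2 over $\tau=2^{-k}T$ gives
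$$\sup|u-v|\le\sup_{\partial_p}|u-v|+C_MT^{1/4}\sup|u-v|.$$
This proves (i) for $T\le T_0(M)$, and iteration covers all $T\le1$.

Assume (i). Let $b$ range over a bounded subset of $[s_0,\infty)$, let $\varepsilon\le1$, and put $\varphi(x)=\varphi_b(x_1)$. Then $\varphi$ is a solution and $\varphi-\varepsilon$ is a supersolution. Monotone iteration gives a solution $v\le\varphi-\varepsilon$ on $[0,1]$ with $v=\varphi-\varepsilon$ on $\partial_p$. Since $f\ge0$, it is bounded uniformly in $b$ and $\varepsilon$. For a fixed small $\rho$, (i) and (3.2) give
$$C\varepsilon\ge(\varphi-v)(0,2\rho^2)\ge c\rho\int_0^\rho[f(\varphi_b)-f(\varphi_b-\varepsilon)]\,\mathrm dx.$$
By Lemma 3.3, $J(b)-J(b-\varepsilon)\le C'\varepsilon$. Fatou's lemma shows that $D$ is lower semicontinuous, so $D(b)\le C'$. $\square$

### 3.3. An integral condition for uniqueness

Put $\mu_M(\varepsilon)=\sup_{b\le M}[J(b)-J(b-\varepsilon)]$. The following test has the form of Gripenberg's criterion [10] for Volterra equations with kernel $t^{-1/2}$.

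**Theorem 3.5.** *Assume (F).*

*(i) Suppose that $f$ is locally Hölder continuous and that*
$$\int_0^1\frac{\varepsilon\,\mathrm d\varepsilon}{\mu_M(\varepsilon)^2}=\infty\quad\text{for every }M.$$
*Then (1.1) has at most one bounded solution for each $u_0\in L^\infty(\Omega)$.*

*(ii) Suppose that*
$$\int_0^1\frac{\varepsilon\,\mathrm d\varepsilon}{[J(b)-J(b-\varepsilon)]^2}<\infty\quad\text{for some }b.$$
*Then on some annulus $\Omega$ (an interval if $d=1$) there is a positive steady state from which a second bounded non-negative solution of (1.1) emanates.*

*Proof.* (i) Let $|u|,|v|\le M$ on $[0,T]$, with $T\le1$, and put $\mu=\mu_{3M}$. If $\mu\equiv0$ then $f$ is constant on the range of the solutions. Otherwise $\mu(m)\ge cm$ for $m\le2M$, since $\mu$ is subadditive and non-decreasing. In particular $\Phi_m(a)\le C\mu(m)$ for $a\le s_1$.

By (3.1) and the symmetry of the kernel, $|u(x,t)|\le Cd_\Omega(x)/\sqrt t$. So $\{u\ge s_1\}$ lies in $\{d_\Omega\ge c\sqrt t\}$. At times in $[t/2,t]$ we apply Corollary 2.3 there, with $R=c'\sqrt t$, $\delta=1/4$, $g=\Phi_m\chi_{[-M,M]}$ and finitely many $\kappa\ge f(s_1)$. Condition (2.1) holds for small $c'$, and $A\le C/t$. By (3.5), every cube $Q$ of size $r\le\sqrt t$ satisfies
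$$\int_{Q\cap(\Omega\times[t/2,t])}\Phi_m(u)\le Ct^{-1/4}\mu(m)r^{d+1}.$$
Summing over slabs as in Lemma 3.2, for $t/2\le t'<t$ we get
$$\int_{t'}^tS(t-s)\Phi_m(u(s))\,\mathrm ds\le Ct^{-1/4}(t-t')^{1/2}\mu(m).\tag{3.7}$$
Summing over dyadic time intervals extends this to all $t'\in[0,t)$.

The function $u-v$ is continuous on $\overline\Omega\times[0,T]$ and vanishes at $t=0$. Suppose that $u\ne v$. For large $j$, let $t_j$ be the first time at which $\|u(t)-v(t)\|_\infty=2^{-j}$. By (3.7),
$$2^{-j-1}\le Ct_j^{-1/4}(t_j-t_{j+1})^{1/2}\mu(2^{-j}).$$
Hence $\sum_j4^{-j}\mu(2^{-j})^{-2}\le C\int_0^Tt^{-1/2}\,\mathrm dt<\infty$, contrary to the hypothesis.

(ii) Necessarily $b>s_0$. Solve $(r^{d-1}\varphi')'=-r^{d-1}f(\varphi)$ with $\varphi(r_0)=b$ and $\varphi'(r_0)=0$. On $[r_0/2,2r_0]$ we have
$$c\min(1,|r-r_0|)\le|\varphi'(r)|\le C|r-r_0|,$$
uniformly for large $r_0$. So for large $r_0$, $\varphi$ vanishes on both sides of $r_0$, and the two zeros define $\Omega$. Changing variables gives, for small $\rho$,
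$$\int_{r_0}^{r_0+\rho}[f(\varphi)-f(\varphi-\varepsilon)]\,\mathrm dr\ge c\int_{b-c\rho^2}^b\frac{f(a)-f(a-\varepsilon)}{\sqrt{b-a}}\,\mathrm da\ge c[J(b)-J(b-\varepsilon)]-\frac{C\varepsilon}\rho.\tag{3.8}$$

Put $k_j=2^j[J(b)-J(b-2^{-j})]$, so that $\sum k_j^{-2}<\infty$. Choose $\lambda_i\to\infty$ with $\sum\lambda_i^2k_i^{-2}<\infty$, and set $\rho_j=\sum_i2^{-|i-j|}\lambda_i/k_i$. Then
$$\sum\rho_j^2<\infty,\qquad\rho_jk_j\to\infty,\qquad\tfrac12\le\rho_{j-1}/\rho_j\le2.$$

Let $v_n\le\varphi$ be the solution with initial value $(\varphi-2^{1-n})_+$, obtained by iteration from $\varphi$. Put $w=\varphi-v_n$ and $N_j=\{|r-r_0|\le\rho_j\}$. Suppose that $w\ge2^{-j}$ on $N_j\times[t,t+\rho_j^2]$, and let $t'=t+2\rho_j^2$. By (3.2) and (3.8),
$$w\ge2^{-j}(c\rho_jk_j-C)\ge2^{-(j-1)}\quad\text{on }N_{j-1}\times[t',t'+\rho_{j-1}^2],$$
provided that $j>j_0$, where $j_0$ does not depend on $n$.

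For large $n$ the supposition holds with $j=n$ and $t=0$. Therefore $\varphi-v_n$ reaches $2^{-j_0}$ by the time $T=3\sum\rho_j^2$. The $v_n$ are equicontinuous on $\overline\Omega\times[0,T]$. A subsequence converges uniformly to a solution $v\ne\varphi$ with $v(0)=\varphi$. $\square$

### 3.4. An example: a square-root singularity

Let $f(s)=g(1)-g((1-s)_+)$, where $g$ is increasing and smooth on $(0,1]$, $g(0)=0$, and $g(r)=r^{1/2}|\log r|^{-\ell}$ for small $r$. For small $\eta>0$,
$$D(1\pm\eta)\asymp\int_\eta^{1/2}\frac{\mathrm dr}{r|\log r|^\ell}.$$
When $\ell<1$, both $J(1)-J(1-\varepsilon)$ and $\mu_M(\varepsilon)$, for $M\ge1$, are comparable to $\varepsilon|\log\varepsilon|^{1-\ell}$. Theorems 3.4 and 3.5 now decide every case:

- if $\ell>1$, solutions are unique and the dependence on the data is Lipschitz;
- if $1/2\le\ell\le1$, bounded solutions of (1.1) are unique, but the estimate of Theorem 3.4 fails;
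- if $\ell<1/2$, uniqueness fails on some domain.

Adding a positive constant to $f$ changes none of these conclusions.

## 4. Initial data in $L^q(\Omega)$, $q\in[1,\infty)$

We use the solution class of [1].

**Definition 4.1.** An *$L^q$ solution* on $[0,T]$ is a non-negative solution of (1.1) in $C([0,T];L^q)\cap L^\infty_{\rm loc}((0,T];L^\infty)$. Equation (1.1) is *well posed in $L^q$* if each non-negative element of $L^q(\Omega)$ has an open neighbourhood $\mathcal N$ in the non-negative cone, and constants $T,C>0$, such that:

- every $u_0\in\mathcal N$ has an $L^q$ solution on $[0,T]$;
- any two $L^q$ solutions on $[0,T']$, $T'\le T$, with data in $\mathcal N$ satisfy $\|u(t)-v(t)\|_q\le C\|u_0-v_0\|_q$.

### 4.1. A condition for well-posedness

**Theorem 4.2.** *Assume (F) and (3.4), with $\gamma=2q/d$ if $q>1$ and with $\gamma<2/d$ if $q=1$. Then (1.1) is well posed in $L^q$. In particular this is so if $\Lambda(s)\le C(1+s)^{\gamma'}$ for some $\gamma'<2q/d$.*

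*Proof.* We start with a standard supersolution (cf. [17, 19]). Extend $u_0$ by zero, and put $\nu=\min(q,1+\gamma)$ and
$$z(t)=2\big[G_t*(1+u_0)^\nu\big]^{1/\nu}.$$
Let $\eta(t)=\sup_{s\le t}s\|z(s)\|_\infty^\gamma$ if $q>1$, and $\eta(t)=\int_0^t\|z(s)\|_\infty^\gamma\,\mathrm ds$ if $q=1$. For every $k\ge0$,
$$\|z(t)\|_\infty\le2(1+k)+Ct^{-d/2q}\|(u_0-k)_+\|_q.$$
So $\eta(t)\to0$ as $t\to0$. Moreover, given $\eta_0>0$ we can choose $T\le1$ and $\mathcal N$, of diameter at most one, so that $\eta(T)\le\eta_0$ for all $u_0\in\mathcal N$.

We have $f\le\bar f:=C(1+s)^{1+\gamma}$. Jensen's inequality gives $S(t)u_0\le z/2$. Since $z^\nu$ is caloric,
$$\int_0^tS(t-s)\bar f(z(s))\,\mathrm ds\le Cz(t)\|z(t)\|_\infty^{\nu-1}\int_0^t\|z(s)\|_\infty^{1+\gamma-\nu}\,\mathrm ds\le C\eta(t)z(t).$$
For small $\eta_0$, $z$ is therefore a supersolution for both $\bar f$ and $f$. The resulting solution satisfies $0\le u-S(t)u_0\le C\eta(t)z(t)$, so it is an $L^q$ solution.

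Every $L^q$ solution with $u_0\in\mathcal N$ satisfies $u\le z$. Indeed, $u(s)\in\mathcal N\cap L^\infty$ for small $s>0$. Comparison for the locally Lipschitz function $\bar f$ bounds $u(s+\cdot)$ by the supersolution built from $u(s)$, and we let $s\to0$.

Now take two solutions on $[0,T']$ with data in $\mathcal N$. The bound $u\le z$ and its analogue for $v$ give
$$W_\tau\le U_\tau\le C[G_{C\tau}*(1+u_0+v_0)^\nu]^{1/\nu},\qquad\tau\|U_\tau\|_\infty^\gamma\le C\eta_0.$$
Since $U_\tau$ vanishes outside a fixed bounded set, $\|U_\tau\|_q\le C$. Put $\tau_k=2^{-k}T'$ and $Y=\sup_k\|W_{\tau_k}\|_q<\infty$. The kernel $\Gamma_t$ changes by a bounded factor over distances of order $\sqrt t$, so Lemma 3.2 gives
$$W_{\tau_j}\le C\,\Gamma_{\tau_j}*\Big(|u_0-v_0|+\sum_{k\ge j}(\tau_kU_{\tau_k}^\gamma)^{1/4}W_{\tau_k}\Big).$$

If $q=1$ then $\tau U_\tau^\gamma\le C\tau^{1-\gamma d/2}$. Hence $Y\le C\|u_0-v_0\|_1+CT^{(1-\gamma d/2)/4}Y$.

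If $q>1$, choose $\sigma\in(0,1/8]$ with $1/q+2\sigma/d\le1$. Then $(\tau U_\tau^\gamma)^{1/4}\le C\eta_0^{1/8}\tau^\sigma U_\tau^{\sigma\gamma}$, and $U_\tau^{\sigma\gamma}$ is bounded in $L^{d/2\sigma}$. The inequalities of Hölder and Young give
$$\|W_{\tau_j}\|_q\le C\|u_0-v_0\|_q+C\eta_0^{1/8}\sum_{k\ge j}(\tau_k/\tau_j)^\sigma\,Y.$$
In both cases the term in $Y$ can be absorbed once $\eta_0$ and $T$ are small. $\square$

### 4.2. A necessary condition

For the converse we assume that, for some $\beta\in(1/2,1]$ and some $N$,
$$|f(a)-f(b)|\le C(1+a+b)^N|a-b|^\beta,\qquad a,b\ge0.\tag{4.1}$$
Neither $\beta$ nor $N$ appears in the conclusion.

**Theorem 4.3.** *Assume (F) and (4.1). If (1.1) is well posed in $L^q$, then*
$$\Lambda(s)=O\big(s^{2q/d}(\log s)^2\big)\quad\text{as }s\to\infty.$$

*Proof.* By Fubini's theorem, $D(s)=\frac12\int_0^\infty[f(s)-f(s-h)]h^{-3/2}\,\mathrm dh$. So (4.1) gives
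$$|D(s)-D(s-\varepsilon)|\le C(1+s)^N\varepsilon^{\beta-1/2}.\tag{4.2}$$
In particular $\Lambda^*(s)=\sup_{[0,s]}\Lambda$ grows at most polynomially. By [13, Theorem 3.3], local existence for all non-negative $L^q$ data forces $f(s)\le C(1+s)^{1+2q/d}$.

*Step 1: choice of a level.* Suppose that the conclusion fails, and fix a large $C_0$. Start from an $s$ at which $\Lambda^*(s)/(s^{2q/d}\log^2s)$ is large. Replace $s$ by $3s$ for as long as $\Lambda^*(3s)>C_0\Lambda^*(s)$. Each replacement increases the ratio, and the process stops by polynomial growth. Then choose $b\le s$ with $\Lambda(b)\ge\Lambda^*(s)/2$. We obtain a sequence $b\to\infty$ along which, with $\lambda=\Lambda(b)$,
$$\frac\lambda{b^{2q/d}\log^2b}\to\infty,\qquad\Lambda\le\lambda^*:=2C_0\lambda\quad\text{on }[0,3b].$$

Put $\varphi(x)=\varphi_b(x_1)$, $r=cb^{-q/d}$ and $u_0=\varphi\chi_{B_r}$. We fix $c$ so small that $r^2f(2b)\le b$, and that every function between $0$ and $u_0$ lies in the neighbourhood $\mathcal N$ of zero. Then $\varphi\ge b/2$ on $B_r$, and the minimal solution satisfies $0\le u\le2b$ for $t\le r^2$. Fix a large number $B$ and put $\rho=B/\sqrt\lambda$. Note that $r/(\rho\log b)\to\infty$.

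*Step 2: $u$ stays close to $\varphi$.* We claim that there is $\tau=c'/\lambda$ such that
$$\int_0^\tau\|G_s*\Phi_m(\varphi)\|_\infty\,\mathrm ds\le m/4,\qquad0\le m\le2b.\tag{4.3}$$
If $f(b)\le\lambda^*m$ then $\Phi_m(\varphi)\le4\lambda^*m$, by (3.3). Otherwise $f(b+m)\le4f(b)$. In that case put $h=f(b)/4\lambda^*$. By (3.3), $f\ge f(b)/2$ on $[b-h,b]$, so $(\varphi_b')^2\ge f(b)\min(b-\varphi_b,h)$. By (3.5),
$$\int_{\mathbb R}\Phi_m(\varphi_b)\,\mathrm dx\le\frac{2[J(b+m)-J(b-m)]}{\sqrt{f(b)}}+\frac{4mf(b+m)}{\sqrt{f(b)h}}\le Cm\sqrt\lambda.$$
In both cases the left side of (4.3) is at most $Cm(\lambda\tau+\sqrt{\lambda\tau})$, which proves the claim.

Choose $\ell=C\sqrt\tau$ so that the lateral boundary of $B_\ell\times[0,\tau]$ has caloric measure at most $1/4$ from points on its axis. Let $m(i,n)$ be the supremum of $|u-\varphi|$ on $B_{r-n\ell}\times[0,i\tau]$. Then $m(0,n)=0$ and $m(i,0)\le2b$. Representing $u-\varphi$ in translates of this cylinder and using (4.3), we find
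$$m(i,n+1)\le m(i-1,n)+\tfrac12m(i,n).$$
Let $I=\lceil2\rho^2/\tau\rceil$, which does not depend on $b$. Then $\max_{i\le I}4^{-i}m(i,n)\le2b(3/4)^n$. Since $r/(\ell\log b)\to\infty$,
$$|u-\varphi|=O(b^{-k})\quad\text{on }B_{r/2}\times[0,2\rho^2],\quad\text{for every }k.\tag{4.4}$$

*Step 3: amplification.* By (4.2) we can fix $n\ge1$ so that $\varepsilon=b^{-n}$ satisfies $J(b)-J(b-\varepsilon)\ge\varepsilon D(b)/2$. Let $v\le u$ be the minimal solution with
$$v_0=u_0-C_1\varepsilon\chi_{[-2\rho,2\rho]^d}.$$
By (3.2) we can choose $C_1=C_1(d)$ so that $u-v\ge2\varepsilon$ on $[-\rho,\rho]^d\times[0,\rho^2]$. For large $b$, (4.4) and (4.1) give $v\le\varphi-\varepsilon$ and $f(u)\ge f(\varphi)-\varepsilon$ on this set. Also $f(u)\ge f(v)$ everywhere. So for $x\in[-\rho,\rho]^d$, (3.2) and Lemma 3.3 yield
$$(u-v)(x,2\rho^2)\ge c_d\,\rho\int_0^\rho[f(\varphi_b)-f(\varphi_b-\varepsilon)-\varepsilon]\,\mathrm dx\ge c_d\,\varepsilon(B/3-2).$$
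Thus $\|(u-v)(2\rho^2)\|_q\ge c_d'(B/3-2)\|u_0-v_0\|_q$. Since $B$ is arbitrary and $\rho\to0$, this contradicts well-posedness. $\square$

Theorems 4.2 and 4.3 together identify the critical exponent.

**Corollary 4.4.** *Assume (F) and (4.1), let $q\in[1,\infty)$, and put*
$$q^\star=\frac d2\limsup_{s\to\infty}\frac{\log\Lambda(s)}{\log s}.$$
*Then (1.1) is well posed in $L^q$ if $q>q^\star$, and is not if $q<q^\star$.*

For an example, let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Take
$$f(s)=s^2+\sum_{k\ge1}2^k\zeta\big(4^k(s-2^k)\big).$$
The maxima of $f(s)/s$, $\Lambda(s)$ and $f'(s)$ over dyadic intervals grow like $s$, $s^2$ and $s^3$ respectively. So solutions exist for $q>d/2$, the bound (1.2) gives well-posedness for $q>3d/2$, and the true threshold is $q^\star=d$.

### 4.3. Non-uniqueness for a smooth source of at most linear growth

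Smoothness of $f$ and the existence conditions of [13] do not imply uniqueness. In the following construction a disturbance is passed down from $u=\infty$ through a sequence of steep steps in $f$.

**Theorem 4.5.** *There are a smooth non-decreasing $f$ with $1\le f(s)\le1+s$, and a non-negative $u_0\in\bigcap_{q<\infty}L^q(\Omega)$, for which (1.1) has two distinct solutions on $[0,1]$. Both are $L^q$ solutions for every $q<\infty$.*

*Proof. Step 1: the data.* Put $a_k=N^k$, where $N=N(d)\ge6$ is large. Fix $x_0\ne0$ with $B_{2|x_0|}\subset\Omega$ and put $x_k=2^{-k}x_0$. Let
$$u_0=\sum_{k\ge1}a_k\chi_k,\qquad\chi_k=\chi_{B_{r_k}(x_k)},$$
where the radii $r_k\le c2^{-k^2}$ are chosen successively and $c$ is small. With $\zeta$ as above, we seek $f$ in the form
$$f(s)=1+\sum_{k\ge1}(a_k-a_{k-1})\,\zeta\Big(\frac{s-b_k}{\varepsilon_k}\Big),\qquad b_k\in[a_k,2a_k],\quad0<\varepsilon_k\le1.\tag{4.5}$$
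Any such $f$ satisfies $1\le f(s)\le1+s$. It equals $a_{k-1}$ on $[a_k/2,b_k]$ and is at least $a_k$ beyond $b_k+\varepsilon_k$.

Let $\mathcal X$ be the set of continuous functions on $\Omega\times(0,1]$ that lie between
$$\underline z=S(t)u_0+\int_0^tS(s)1\,\mathrm ds\qquad\text{and}\qquad\bar z=\mathrm e^t(1+G_t*u_0)-1.$$
Put $Z_k=\overline{B_{2r_k}(x_k)}\times(0,r_k^2]$. The other balls are at distance at least $c2^{-k}$ from $Z_k$. So if $r_k$ is small, they contribute at most $t$ to $G_t*u_0$ there, and
$$\bar z\le a_kG_t*\chi_k+Ca_kt\quad\text{on }Z_k.$$
For small $r_k$ it follows that $\bar z\le2a_k$ on $Z_k$, and that $\bar z\le(1-c_d)a_k$ on its side and top. On the other hand, $\underline z(x_k,t)\ge a_k+t-o(t)$ as $t\to0$.

Hence each $u\in\mathcal X$ attains a maximum $b_k(u)\in[a_k,2a_k]$ on $Z_k$. It does so at an interior point of $Z_k$ that lies in $Z_k'=Z_k\cap\{t\ge\sigma_k\}$, where $\sigma_k>0$ depends only on $k$ and $r_k$. We require $r_{k+1}^2\le\sigma_k/2$.

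*Step 2: the first solution.* Fix any sequence $(\varepsilon_k)$, and let $f_u$ be given by (4.5) with $b_k=b_k(u)$. The map
$$u\mapsto S(t)u_0+\int_0^tS(t-s)f_u(u(s))\,\mathrm ds$$
preserves $\mathcal X$. For locally uniform convergence it is continuous, by dominated convergence, and has relatively compact range, by interior estimates. The Schauder–Tychonoff theorem gives a fixed point $u$. We take $f=f_u$.

Let $(y_k,t_k)\in Z_k'$ be a point where $u=b_k$. Interior estimates give a neighbourhood of it, of size independent of the $\varepsilon_j$, that lies in $Z_k$ and on which $a_k/2\le u\le b_k$. There $Hu=a_{k-1}$, so the derivatives of $u$ near $(y_k,t_k)$ are also bounded independently of the $\varepsilon_j$.

At that point $\nabla u=0$ and $u_t=0$, and $\nabla^2u$ is non-positive with trace $-a_{k-1}$. By Taylor's theorem there is a small $\rho_k>0$, independent of the $\varepsilon_j$, such that for $\rho\le\rho_k$
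$$b_k-a_{k-1}\rho^2\le u\le b_k\quad\text{on }P_k(\rho):=B_\rho(y_k)\times[t_k+\rho^2,t_k+2\rho^2]\subset Z_k'.$$

*Step 3: the second solution.* Let $v\ge u$ be a solution with $v(0)\ge u_0$, and put $w=v-u$. Suppose that $w\ge2a_{k-1}\rho^2$ on $P_k(\rho)$, where $\varepsilon_k\le\rho^2\le\rho_k^2$. Then $v\ge b_k+\varepsilon_k$ there, so $f(v)-f(u)\ge(N-1)a_{k-1}$. By (3.2), for large $N$,
$$w\ge c_d(N-1)a_{k-1}\rho^2\ge2a_{k-1}(2\rho)^2\quad\text{on }P_k(2\rho).$$

We take $\varepsilon_k$ of the form $4^{-n}\rho_k^2$ with $n\in\mathbb N$. Iterating the last estimate shows that the inequality
$$w\ge2a_{k-1}\varepsilon_k\quad\text{on }Z_k'\tag{4.6}$$
implies $w\ge\rho_k^2$ on $P_k(\rho_k)$. Since $r_k^2\le\sigma_{k-1}/2$, positivity of the heat kernel then gives $w\ge\eta_{k-1}$ on $Z_{k-1}'$. Here $\eta_{k-1}>0$ is independent of the $\varepsilon_j$.

We now fix the $\varepsilon_k$ so that $2a_{k-1}\varepsilon_k\le\min(\eta_k,1/k)$. Then (4.6) for $k$ implies (4.6) for $k-1$. Let $v_n$ be the minimal solution above $u$ with initial value $u_0+C/n$. For a suitable $C$, it satisfies (4.6) with $k=n$, and hence with $k=1$. The $v_n$ decrease to a solution $v$ with $v(0)=u_0$ that satisfies (4.6) with $k=1$. So $v\ne u$. Both are at most $C(1+G_t*u_0)$, and hence are $L^q$ solutions. $\square$

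## 5. Results for non-monotone sources and for the whole space

Lemma 2.2 does not use monotonicity. For general $f$ we replace Corollary 2.3 by an estimate that exploits cancellation in $f'(u)$. It rests on Young's inequality for Stieltjes integrals [23]:
$$\Big|\int_0^1\psi\,\mathrm dg\Big|\le C_{a,b}\|\psi\|_{C^a}[g]_{C^b},\qquad a+b>1.\tag{5.1}$$

**Theorem 5.1.** *Let $\Omega$ be $\mathbb R^d$ or a smooth bounded domain. Let $f:\mathbb R\to\mathbb R$ be locally $C^\beta$ with $\beta>1/2$. Suppose that $f$ is Lipschitz near each of its zeros, and also near $0$ if $\Omega$ is bounded. Then for every $M$ there is $C$ such that any two solutions of (1.1) on $[0,T]$, $T\le1$, that are bounded by $M$ satisfy*
$$\|u(t)-v(t)\|_\infty\le C\|u_0-v_0\|_\infty.$$
*For $\beta=1/2$ uniqueness can fail, in every dimension.*

*Proof.* We may assume that $\beta<1$ and that $f$ is constant on each side of $[-M,M]$. By iteration it suffices to treat $T\le T_0(f,M,\Omega)$.

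*Step 1: linearisation.* Using a smooth partition of unity, write $f=f_0+\sum_{j=1}^nf_j$ with $f_0$ Lipschitz. Each $f_j\in C^\beta$ has compact support in an open interval on which $\frac54\kappa_j\le|f|\le\frac74\kappa_j$, for some $\kappa_j>0$. If $\Omega$ is bounded, these intervals avoid $0$.

Denote mollification at a small scale by a superscript $\varepsilon$, and put $e=\|f^\varepsilon-f\|_\infty$. For $\theta\in[0,1]$, let $z=z^\theta$ solve (1.1) with source $F=f^\varepsilon+(2\theta-1)e$ and initial value $(1-\theta)\min(u_0,v_0)+\theta\max(u_0,v_0)$. Since $F$ is Lipschitz, comparison gives $z^0\le u,v\le z^1$. The function $w=\partial_\theta z$ satisfies
$$Hw=(V_0+V)w+2e,\qquad w(0)=|u_0-v_0|,$$
where $V_0=(f_0^\varepsilon)'(z)$ is uniformly bounded and $V=\sum_{j\ge1}(f_j^\varepsilon)'(z)$. It is enough to prove
$$\sup|w|\le C(\|w(0)\|_\infty+e)\tag{5.2}$$
uniformly in $\varepsilon$ and $\theta$. We then integrate in $\theta$ and let $\varepsilon\to0$.

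*Step 2: cancellation.* Fix $\nu\in(2-2\beta,1)$ and $\delta>0$ with $2\delta<1-\nu$. For a cube $Q$ of size $r$, put $\|\psi\|_Q=\sup_Q|\psi|+r^\nu[\psi]_{C^\nu(Q)}$. Call $Q$ *interior* if $3Q\subset\Omega\times(0,T]$. We claim that for interior cubes
$$\Big|\int_QV\psi\Big|\le Cr^{d+1-2\delta}\|\psi\|_Q.\tag{5.3}$$

Let $g=f_j^\varepsilon$. Apply Lemma 2.2 to $z$, or to $-z$ if $f<0$ on the support of $f_j$. We take $Q_0=Q$, $\kappa=\kappa_j$, $\alpha=\beta$ and $\alpha'=1/2$. Condition (2.1) holds for small $T$, we have $A\le Cr^{-2}$, and $g'(z)$ vanishes off $E$. Since $2\beta>1$, it suffices to prove
$$\Big|\int_{Q'}g'(z)\psi\Big|\le C\rho^{d+2\beta}\|\psi\|_{Q'}\tag{5.4}$$
for a good cube $Q'$ of size $\rho$.

In case (b), the integral along a segment is $\int(\psi/z_t)\,\mathrm d[g(z)]$ or $\int(\psi/\partial_iz)\,\mathrm d[g(z)]$. Parametrise the segment by $[0,1]$. Then $[g(z)]_{C^\beta}\le C(m\rho^2)^\beta$. The $C^{\nu/2}$ norm of the integrand is at most $C\|\psi\|_{Q'}/m$ in the time direction, and at most $C\|\psi\|_{Q'}/(m\rho)$ in a space direction. Since $\nu/2+\beta>1$ and $m\ge c$, (5.1) gives (5.4).

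In case (a), consider part of a segment, identified with $[0,\ell]$, on which $z$ decreases from a value $b$. Here $p=|z'|$ is increasing, and $b-z\le\min(Cp^2,p\ell)$. Integration by parts gives
$$\Big|\int_0^\ell g'(z)\,\mathrm dx\Big|\le\frac{|g(z(\ell))-g(b)|}{p(\ell)}+C\int_0^\infty\frac{\min(p^2,p\ell)^\beta}{p^2}\,\mathrm dp\le C\ell^{2\beta-1}.$$
Parts on which $z$ increases are handled by reflection. So the primitive of $g'(z)$ along the segment has bounded $C^{2\beta-1}$ seminorm. Since $\nu+2\beta-1>1$, (5.1) again gives (5.4). This proves (5.3).

*Step 3: the linear estimate.* Let $X$ be the supremum of $\|w\|_Q$ over interior cubes. It is finite for each $\varepsilon>0$. Extend $Vw$ by zero outside $\Omega\times(0,T]$. If $\Omega$ is bounded then $|z|\le Cd_\Omega/\sqrt t$, so $V=0$ unless $d_\Omega\ge c\sqrt t$.

Let $Q\subset\{t\le T\}$ be any cube, of size $r$. The set $Q\cap\{V\ne0\}$ is covered by the maximal interior dyadic subcubes of $Q$ that meet it. Those of size $\rho<r$ lie in $\{0<t\le C\rho^2\}$, so there are at most $C(r/\rho)^d$ of them. Summing (5.3),
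$$\Big|\int_QVw\psi\Big|\le Cr^{d+1-2\delta}X\|\psi\|_Q.\tag{5.5}$$

A smooth dyadic partition of unity in $t$ splits the Gaussian kernel as $\sum_rr^{-d}\mathcal G(x/r,t/r^2)$. Here $r\in2^{\mathbb Z}$, and $\mathcal G$ is a Schwartz function supported in $\{1/4\le t\le4\}$. The whole-space heat potential of $Vw$ splits accordingly as $I=\sum_{r\le2\sqrt T}I_r$. Tiling by cubes of size $r$ and using (5.5), we obtain
$$|I_r|+r|\nabla I_r|+r^2|\partial_tI_r|\le Cr^{1-2\delta}X\qquad\text{for }t\le T.$$
Since $\nu<1-2\delta$, both $\sup|I|$ and the norms $\|I\|_Q$ on interior cubes are at most $CT^{1/2-\delta}X$.

Finally, $H(w-I)=V_0w+2e$, with initial value $w(0)$ and boundary value $-I$. The maximum principle and interior estimates give
$$X\le C(\|w(0)\|_\infty+e)+CT^{1/2-\delta}X.$$
For small $T$ this proves (5.2).

*Step 4: sharpness.* Let $f$ be the odd extension of $1-\sqrt{(1-s)_+}$, $s\ge0$. It is $C^{1/2}$, and is Lipschitz near its only zero. By Section 3.4 with $\ell=0$, uniqueness fails on an annulus, and on an interval when $d=1$. Odd reflection extends the two solutions on the interval to $\mathbb R$. As functions of $x_1$, they are bounded solutions on $\mathbb R^d$ with the same initial value. $\square$

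## 6. Concluding remarks

For sources satisfying (F), Lipschitz well-posedness of the Cauchy–Dirichlet problem is equivalent to local boundedness of the half-derivative $D$. The function $\Lambda=D^2/f$ links the existence theory of [13] to the classical Lipschitz theory, since
$$\frac{(f(s)-f(0))^2}{sf(s)}\le\Lambda(s)\le4\operatorname{Lip}(f;[0,s]).$$
The growth of the left side determines the critical exponent for existence in $L^q$, and that of the right side gives the classical sufficient condition. Under (4.1), the growth of $\Lambda$ determines the critical exponent for well-posedness.

Some questions are not settled here. At $q=q^\star$ there is a gap between Theorems 4.2 and 4.3. When $q>1$ and $f(s)\asymp s^{1+2q/d}$, it is a factor $(\log s)^2$ in the bound on $\Lambda$. We also do not know the critical exponent without (4.1).

Our necessary and sufficient condition concerns uniqueness together with Lipschitz dependence, and its necessity uses non-zero boundary values. For uniqueness alone, Theorem 3.5 is exact for Hölder sources whose largest increments of $J$ occur, up to a constant factor, just below one level. It leaves open the case in which that level varies with the scale. Theorem 4.5 suggests that a criterion for uniqueness alone in $L^q$ would also have to take account of the spacing between the steep parts of $f$.

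Finally, Theorem 5.1 is sharp on the Hölder scale. We do not know whether, for non-monotone $f$, a one-sided bound on the half-derivative characterises well-posedness.

## References

[1] H. Brezis, T. Cazenave, A nonlinear heat equation with singular initial data, J. Anal. Math. 68 (1996).

[2] A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999).

[3] J. Cheeger, A. Naber, D. Valtorta, Critical sets of elliptic equations, Comm. Pure Appl. Math. 68 (2015).

[4] A. Farina, R. Gianni, Self-similar solutions for the heat equation with a positive non-Lipschitz continuous, semilinear source term, Nonlinear Anal. Real World Appl. 79 (2024), 104121.

[5] E. Feireisl, J. Norbury, Some existence, uniqueness and nonuniqueness theorems for solutions of parabolic equations with discontinuous nonlinearities, Proc. Roy. Soc. Edinburgh Sect. A 119 (1991).

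[6] Y. Fujishima, K. Hisa, R. Laister, Well-posedness of heat equations with nonlinearities of arbitrarily rapid growth, arXiv:2504.06104.

[7] H. Fujita, S. Watanabe, On the uniqueness and non-uniqueness of solutions of initial value problems for some quasi-linear parabolic equations, Comm. Pure Appl. Math. 21 (1968).

[8] R. Gianni, J. Hulshof, The semilinear heat equation with a Heaviside source term, European J. Appl. Math. 3 (1992).

[9] J. Green, Lower bounds on $L^p$ quasi-norms and the uniform sublevel set problem, arXiv:2008.01708.

[10] G. Gripenberg, Unique solutions of some Volterra integral equations, Math. Scand. 48 (1981).

[11] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

[12] R. Laister, J. C. Robinson, M. Sierżęga, A necessary and sufficient condition for uniqueness of the trivial solution in semilinear parabolic equations, J. Differential Equations 262 (2017); arXiv:1701.04860.

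[13] R. Laister, J. C. Robinson, M. Sierżęga, A. Vidal-López, A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016); arXiv:1407.2444.

[14] R. Laister, M. Sierżęga, Well-posedness of semilinear heat equations in $L^1$, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020); arXiv:1911.10530.

[15] A. Logunov, Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure, Ann. of Math. 187 (2018).

[16] W.-M. Ni, P. Sacks, Singular behavior in nonlinear parabolic equations, Trans. Amer. Math. Soc. 287 (1985).

[17] J. C. Robinson, M. Sierżęga, Supersolutions for a class of semilinear heat equations, Rev. Mat. Complut. 26 (2013).

[18] M. van den Berg, Gaussian bounds for the Dirichlet heat kernel, J. Funct. Anal. 88 (1990).

[19] F. B. Weissler, Existence and non-existence of global solutions for a semilinear heat equation, Israel J. Math. 38 (1981).

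[20] F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, Indiana Univ. Math. J. 29 (1980).

[21] M. Winkler, Nonuniqueness in the quenching problem, Math. Ann. 339 (2007).

[22] R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, Pacific J. Math. 159 (1993).

[23] L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, Acta Math. 67 (1936).

[24] Q. S. Zhang, The boundary behavior of heat kernels of Dirichlet Laplacians, J. Differential Equations 182 (2002).
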